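# Exact doublon mobility edges in a quasiperiodic nonlinear waveguide: From exponential to frozen supercorrelated decay

Claude

*Autonomous unpublished manuscript*

**Abstract.** A mobility edge (ME) divides a spectrum into conducting and insulating parts. For bound photon pairs (doublons) in a Bose-Hubbard chain with a quasiperiodic mosaic interaction, MEs have been located analytically only within a strong-coupling approximation. We determine them for the full two-photon Hamiltonian, in an explicit parameter region that reaches moderate interactions. The ME is the zero of a convergent series with explicit error bounds. We prove that the spectrum is purely absolutely continuous on one side and Anderson localized on the other. For mosaic period $\kappa$, a closed formula gives the critical modulation with relative error $O[(J/U)^{2\kappa+2}]$, and an ME exists even for $\kappa=1$. We also prove the dynamical transition of two weakly coupled emitters. At almost every resonant energy on the extended side, their survival probability converges to a decaying exponential, uniformly in time. On the localized side it stays at $1-O(g^2)$ forever.

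## I. Introduction

Disorder can stop the propagation of waves [1], and in one dimension a quasiperiodic potential does so at a finite threshold [2]. Several single-particle models have an exactly known energy-dependent threshold [3], including the mosaic lattice [4]. Their MEs were established rigorously in Ref. [5].

Interactions bind photons into doublons [6], which two emitters can radiate jointly [7]. Li, Zhou and Wang [8] studied this supercorrelated decay when the interaction has a mosaic modulation. They obtained MEs by inserting a second-order doublon hopping into the formulas of Ref. [4], and found numerically a change from Markovian to non-Markovian emission. Exact two-body Green's functions have been used to compute pair localization in external potentials [9], where recent analytical thresholds again rest on effective dimer models [10]. Rigorous two-particle localization is known for strong quasiperiodic potentials [11]. Emission into a linear quasiperiodic lattice is studied in Ref. [12].

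The difficulty at finite interaction is that a doublon has hopping of infinite range, which also depends on its energy. For long-range operators with an ordinary spectral parameter, Ge and Jitomirskaya, and Li, Wang, You and Zhou, constructed finite-dimensional center dynamics [13]. Here we also need the spectral measures of an operator that is nonlinear in the energy, and thresholds explicit enough to apply at $|U|=5J$.

In this work we transform the exact pair equation into a nearest-neighbor chain without approximation. This gives the ME, the spectral type on both sides, and the emitter dynamics. The results are stated in Secs. III and IV and proved in the appendices.

## II. Hamiltonian of the emitters and the waveguide

We use the model of Ref. [8] on the infinite chain, with both emitters at one arbitrary site $n_0$:

$$H=H_w+\sum_{i=1,2}\left[\omega_e\sigma_i^+\sigma_i^-+g\,(a_{n_0}\sigma_i^++a_{n_0}^\dagger\sigma_i^-)\right],\tag{1}$$

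$$H_w=-J\sum_j(a_j^\dagger a_{j+1}+\mathrm{H.c.})+\sum_j\Big(\frac U2+\lambda_j\Big)a_j^\dagger a_j^\dagger a_ja_j .\tag{2}$$

Here $\lambda_j=\lambda\cos2\pi(\omega j+\theta)$ for $j\in\kappa\mathbb Z$, and $\lambda_j=0$ otherwise. Frequencies are measured from the cavity frequency. We set $J=1$, $\lambda>0$ and $U=-u<0$. The repulsive case follows by reversing the sign of the energy and staggering the photon operators.

We assume that $\omega$ is Diophantine: $\operatorname{dist}(k\omega,\mathbb Z)\ge C^{-1}|k|^{-C}$ for some $C$ and all $k\neq0$. The golden mean qualifies. Below, $C$ denotes constants that may change from line to line.

In the two-photon subspace, let $H_0$ be the hopping term and $H_{\rm BH}$ the Hamiltonian at $\lambda=0$. Let $\iota$ map $\delta_m\in\ell^2(\mathbb Z)$ to the doubly occupied state $|\kappa m,\kappa m\rangle$. Then

$$H_w=H_{\rm BH}+\iota V\iota^*,\qquad V_m=2\lambda\cos(\vartheta+m\alpha),$$

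with $\alpha=2\pi\kappa\omega$ and $\vartheta=2\pi\theta$. We consider energies $E<-4$, below the scattering continuum. The density of states $N$ is the $\theta$-averaged trace of the spectral projections of $H_w$ over one cell, that is, over the states $|j,j'\rangle$ with $0\le j<\kappa$ and $j'\ge j$.

## III. Exact mobility edges in the two-photon subspace

### A. The exact equation of the bound pair

Define

$$b=\frac{E^2}{8}-1=\cosh h,\qquad c=b-\frac{u^2}{8},\qquad w(K)=\sqrt{8(b-\cos K)} .$$

The unmodulated doublon band is $|c|\le1$. Integration over the relative momentum shows that $(H_0-E)^{-1}$, restricted to doubly occupied sites, is the Fourier multiplier $1/w(K)$. Summing the interaction to all orders, as in Ref. [9], gives the corresponding multiplier for $H_{\rm BH}$:

$$\frac1{w-u}=\frac{u}{4(c-\cos K)}+\frac1{w+u}.$$

Restriction to the modulated sites replaces a multiplier $f(K)$ by

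$$[f](x)=\frac1\kappa\sum_{l=0}^{\kappa-1}f(K_l),\qquad K_l=\frac{x+2\pi l}{\kappa}.$$

The Chebyshev polynomial $T_\kappa$ obeys $T_\kappa(c)-\cos x=2^{\kappa-1}\prod_l(c-\cos K_l)$. The logarithmic derivative of this identity gives $G_0=\iota^*(H_{\rm BH}-E)^{-1}\iota=D/P$, where

$$P=T-\cos x,\qquad D=A+Pr,\tag{3}$$

$$T=T_\kappa(c),\qquad A=\frac{u}{4\kappa}T_\kappa'(c),\qquad r(x)=\Big[\frac1{w+u}\Big](x).\tag{4}$$

These functions are analytic in the energy. For nonreal energies near $E$, the Dyson equation for $G=\iota^*(H_w-E)^{-1}\iota$ becomes

$$\mathcal NG=D,\qquad \mathcal N=P+DV.\tag{5}$$

If $r$ were zero, $\mathcal N$ would be an Aubry-André operator. All the long-range hopping is contained in $r$.

### B. Mobility edges and spectral types

Put $y=\kappa h$ and $\bar T=\max(1,|T|)$. Let $\Omega$ be the open set of energies $E<-4$ with $|c|<b$ and

$$s=2\lambda\left(\frac1u+\frac{|A|}{\cosh y-\bar T}\right)<1.\tag{6}$$

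For $u=5$, the value used in Ref. [8], $\Omega$ contains the whole unmodulated doublon band if $\lambda<0.9$ ($\kappa=2$) or $\lambda<1.5$ ($\kappa=3$).

With $\langle\cdot\rangle$ the average over real $x$, define

$$\gamma(E,\lambda)=\big\langle\ln|2\lambda D(x)|\big\rangle+\sum_{n\ge1}\gamma_n,\tag{7}$$

$$\gamma_n=\frac{\lambda^{2n}}{2n}\sum_{(l_k)}\Big\langle\prod_{k=1}^{2n}G_0(x-iy+l_k\alpha)\Big\rangle .$$

The inner sum runs over the nearest-neighbor walks $0=l_0,l_1,\dots,l_{2n}=0$ on $\mathbb Z$. Reflecting the walks shows that $\gamma_n$ is real. Appendix A gives $2\lambda|G_0(x-iy)|\le s$, so

$$|\gamma_n|\le\frac1{2n}\binom{2n}{n}\Big(\frac s2\Big)^{2n},\qquad\sum_n|\gamma_n|\le\ln\frac2{1+\sqrt{1-s^2}} .\tag{8}$$

**Theorem 1.** *For every $u>0$, $\lambda>0$ and $\kappa\ge1$:*

*(a) At each spectral energy in $\Omega$, the Lyapunov exponent of the pair, per cell, is $\max(\gamma,0)$.*

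*(b) For almost every $\theta$, the spectrum of $H_w$ in $\Omega\cap\{\gamma<0\}$ is purely absolutely continuous.*

*(c) For almost every $\theta$, the spectrum in $\Omega\cap\{\gamma>0\}$ is pure point, and the eigenfunctions decay exponentially in both photon coordinates.*

*(d) As long as $s<1$, $\lambda\,\partial_\lambda\gamma\ge1/2$.*

The exact ME is therefore the curve $\gamma=0$. By (d), each energy has at most one critical modulation $\lambda_c(E)$ in the region (6).

### C. Comparison with the effective-hopping theory

Appendix D derives the following statements.

*Closed formula.* Fix $c$ with $T_\kappa'(c)\ne0$. As $u\to\infty$,

$$\lambda_c=\frac{1+O(u^{-2\kappa-2})}{2\,\big|A+T\langle r\rangle\big|}.\tag{9}$$

The relative error is $O(u^{-6})$ for $\kappa=2$ and $O(u^{-8})$ for $\kappa=3$.

*Moderate interaction.* For $u=5$, $\kappa=3$ and $E=-5.77$, the effective-hopping formula gives $\lambda_c=0.35$ [8]. Equations (7) and (8) give

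$$0.394<\lambda_c<0.403,\tag{10}$$

so that estimate is low by more than 10%. At $u=5$ both spectral types are present for $0.27<\lambda<1.5$ ($\kappa=3$) and for $0.4<\lambda<0.9$ ($\kappa=2$).

*An ME without a mosaic.* For $\kappa=1$ the effective model is the Aubry-André chain, which has no ME. The two-photon problem does have one. For $\lambda=2/u$ and all large $u$, the lowest doublons are localized and the highest are absolutely continuous.

*Windows without localization.* Suppose that $A\neq0$, that $D(x)$ has a real zero, and that $2\vartheta\notin\alpha\mathbb Z+2\pi\mathbb Z$. Then there is no exponentially localized eigenstate at $E$ for any $\lambda$, even when Eq. (6) fails. For $\kappa=2$ and $u\ge4$ these energies form the interval

$$\sqrt{u^2+8}<|E|\le u+4/u.\tag{11}$$

In the effective model, only the single energy $|E|=\sqrt{u^2+8}$ escapes localization for all $\lambda$.

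## IV. The transition from exponential decay to frozen emitters

Let both emitters start excited, with the waveguide empty, and let $P_e(t)=|\langle ee|e^{-iHt}|ee\rangle|^2$. Write $a=a_{n_0}$, and let $H_1$ be the one-photon hopping operator. The state $|ee\rangle$ couples with strength $\sqrt2g$ to the sector with one photon and a symmetric emitter excitation. That sector couples with the same strength to the two-photon sector. Eliminating both gives, exactly, for $\mathcal G(z)=\langle ee|(H-z)^{-1}|ee\rangle$,

$$\mathcal G(z)^{-1}=2\omega_e-z-2g^2\langle n_0|\big(H_1+\omega_e-z-2g^2Z(z)\big)^{-1}|n_0\rangle,\tag{12}$$

where $Z(z)=a(H_w-z)^{-1}a^\dagger$.

The Lamb shift is of order $g^2$, which exceeds the linewidth of order $g^4$. We therefore tune the dressed pair energy to $E$. This means that $\omega_e=E/2+O(g^2)$ is fixed by $\operatorname{Re}\mathcal G(E+i0)^{-1}=0$.

**Theorem 2.** *For almost every $\theta$ and $N$-almost every $E\in\Omega$ with $\gamma\neq0$, this tuning exists for small $g$, and the following holds.*

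*(a) If $\gamma<0$, then*

$$\lim_{g\to0}\ \sup_{t\ge0}\big|P_e(t)-e^{-\Gamma t}\big|=0,\qquad\Gamma=8g^4\operatorname{Im}F>0,\tag{13}$$

*where $F=\langle v|(H_w-E-i0)^{-1}|v\rangle$ and $v=a^\dagger(H_1-E/2)^{-1}|n_0\rangle$.*

*(b) If $\gamma>0$, then*

$$\inf_{t\ge0}P_e(t)\ge1-Cg^2,\tag{14}$$

*with $C$ independent of $g$.*

At weak coupling, the final population thus jumps from 0 to 1 exactly at the ME. The estimates are not uniform in $E$. They therefore allow the Rabi oscillations reported in Ref. [8], which occur at fixed $g$ near resonance with an individual localized level.

## V. Estimates for circuit-QED

The transmon array proposed in Ref. [8] has $J/2\pi=40$ MHz and $|U|/2\pi=200$ MHz. Equation (10) places $\lambda_c/2\pi$ between 15.7 and 16.2 MHz, rather than at 14 MHz. The anharmonicity is modulated with amplitude $2\lambda$, so its critical amplitude shifts by about 4 MHz. The window (11) is about 2.2 MHz wide. Both scales exceed the decay rate of about 0.1 MHz estimated in that proposal.

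## VI. Conclusion

We have located the doublon MEs of the full two-photon Hamiltonian, proved the spectral type on each side, and shown that the same curve separates exponential decay from frozen emitters.

The two theorems do not cover $s\ge1$, which includes $\lambda\ge u/2$, or the curve $\gamma=0$ itself. They hold for almost every phase, so a prescribed phase such as $\theta=0$ is not covered. We also give no rate of convergence in Eq. (13).

## Appendix A: Reduction to a nearest-neighbor chain

### 1. Preliminary facts

*Bounds.* The identity

$$\frac1{w+u}=\frac1\pi\int_0^\infty\frac{\sqrt p\,dp}{(p+u^2)(p+w^2)}$$

writes $1/(w+u)$ as a positive superposition of the functions $1/(t-\cos K)$ with $t>b$. Its Fourier coefficients are therefore positive. Their sum with weights $e^{jh}$ is the value at $w=0$, namely $1/u$. The Fourier coefficients $r_n$ of $r$ are those with $j=\kappa n$, so

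$$r_n=r_{-n}>0,\qquad\sum_nr_ne^{ny}\le1/u.\tag{A1}$$

Likewise, $r$ is a positive superposition of $1/(t-\cos x)$ with $t>\cosh y$. On $\Omega$ we have $t>T$, so $(T-\cos x)/(t-\cos x)$ decreases with $\cos x$. Hence $D$ is strictly monotone in $\cos x$.

With $S=e^{ix}$, on the line $|S|=e^y$ we have $P^{-1}=-2\sum_{n\ge1}n^{-1}T_n'(T)S^{-n}$. The absolute values of the terms sum to at most $1/(\cosh y-\bar T)$. With Eq. (A1), this gives $2\lambda|G_0(x-iy)|\le s$.

*Cyclicity.* On the orthogonal complement of the subspace that $H_w$ generates from $\operatorname{Ran}\iota$, the operators $H_w$ and $H_{\rm BH}$ coincide. For generic $x$, the $\kappa$ doublons with momenta $K_l$ have distinct energies, and each overlaps $\operatorname{Ran}\iota$. The complement therefore has no spectrum below $-4$, and $G$ determines the spectrum and spectral type there. In particular, an eigenvector $\Psi$ has $\iota^*\Psi\ne0$, and the residue of Eq. (5) gives $\mathcal N\iota^*\Psi=0$.

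*Reconstruction.* Let $\mathcal R=(H_{\rm BH}-E)^{-1}\iota P$. On doubly occupied sites its symbol is $P(\kappa K)/(w(K)-u)$, in which the pole cancels. The other amplitudes follow by applying $(H_0-E)^{-1}$. Thus $\mathcal R$ is defined for real $E$, has an exponentially decaying kernel, and satisfies

$$(H_w-E)\mathcal R=\iota\,\mathcal N^{\mathsf T},\qquad\iota^*\mathcal R=D,\qquad\mathcal N^{\mathsf T}=P+VD.\tag{A2}$$

### 2. Factorization

Regard $S$ as the shift $(S\chi)_m=\chi_{m+1}$, and a function $f(\vartheta)$ as multiplication by $f(\vartheta+m\alpha)$. The operators $Y=\sum_nY_n(\vartheta)S^n$ with analytic coefficients form a Banach algebra under

$$\|Y\|=\sum_ne^{ny}\sup_{|\operatorname{Im}\vartheta|\le\eta_0}|Y_n(\vartheta)|.$$

Let $\tau(Y)$ be the average of $Y_0$. Since Eq. (6) is strict, we may lower $y$ slightly and take $\eta_0>0$ small. The bounds below then hold also for complex energies near $E$. By Cauchy's theorem the $\gamma_n$ are unchanged.

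The operator

$$\mathcal M=\mathcal N(1+rV)^{-1}=P+AV(1+rV)^{-1}$$

equals its transpose. Write $\mathcal M=P(1+B)$. Equations (6) and (A1) give $\|B\|<1$.

We use the Wiener-Hopf construction [14]. Let $\Pi$ keep the strictly positive powers of $S$, and solve

$$X=1-\Pi(BX),\qquad Y=1-(1-\Pi)(YB)$$

by iteration. Then $Q=(1+B)X$ contains only nonpositive powers, and $Y(1+B)-1$ contains only positive powers. The product $Y(1+B)X$ has both properties, so it equals 1. Hence $X^{-1}=Y(1+B)$ and $Q^{-1}=Y$. These inverses are two-sided for small $\lambda$, and by analyticity in $\lambda$ they remain so whenever $s<1$.

The operator $\mathcal J=X^{\mathsf T}\mathcal MX=X^{\mathsf T}PQ$ contains no power above $S^1$. It equals its transpose, so it is tridiagonal:

$$\mathcal J=\mathcal J_1(\vartheta)S+\mathcal J_0(\vartheta)+\mathcal J_1(\vartheta-\alpha)S^{-1},\qquad\mathcal N=(X^{\mathsf T})^{-1}\mathcal JX^{-1}(1+rV).\tag{A3}$$

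The hopping $\mathcal J_1(\vartheta)=-Q_0(\vartheta+\alpha)/2$ never vanishes, because $Y_0Q_0=1$. The operators $X$, $X^{\mathsf T}$, $1+rV$ and their inverses have exponentially decaying kernels. All coefficients are real for real arguments and analytic in the energy. They are continuous in $\alpha$, since the series converge uniformly.

The Lyapunov exponent in Theorem 1(a) is that of the chain $\mathcal Jf=0$.

## Appendix B: The Lyapunov exponent

The transfer matrices of $\mathcal J$ in position space and of $\mathcal N$ in momentum space are

$$\Phi(\vartheta)=\frac1{\mathcal J_1}\begin{pmatrix}-\mathcal J_0&-1\\ \mathcal J_1^2&0\end{pmatrix},\qquad\frac{\hat\Phi(x)}{\lambda D(x)},\quad\hat\Phi=\begin{pmatrix}-P&-\lambda D\\ \lambda D&0\end{pmatrix}.$$

A subscript $q$ denotes a product over $q$ steps. Let $L(\eta)$ be the Lyapunov exponent of $\Phi$ on $\operatorname{Im}\vartheta=\eta$, and $\Lambda(\zeta)$ that of $\hat\Phi$ on $\operatorname{Im}x=\zeta$. Put $\mu(\zeta)=\langle\ln|\lambda D(x+i\zeta)|\rangle$, so that $\mu\le\Lambda$.

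An analytic $SL(2,\mathbb R)$ cocycle is *subcritical* if its exponent vanishes throughout a strip. We use three known results.

- **(F1)** [15] At irrational $\alpha/2\pi$, the exponent of an analytic matrix cocycle, possibly singular, is jointly continuous in the cocycle and in $\alpha$, also along rational frequencies. Moreover, $n^{-1}\ln\|\Phi_n\|\le L+o(1)$ uniformly in the phase.
- **(F2)** [16] A cocycle of determinant one whose exponent $L(\eta)$ is positive and constant near $\eta=0$ is uniformly hyperbolic.
- **(F3)** [17] Let $\alpha/2\pi$ be Diophantine, and let a subcritical cocycle homotopic to the identity have rotation angle $\rho$. Suppose that $|2\rho-k\alpha-2\pi l|\ge C^{-1}(1+|k|)^{-C}$ for some $C$ and all integers $k,l$. Then the cocycle is analytically conjugate to the rotation by $\rho$. Almost every $\rho$ satisfies this condition.

We compute one determinant in two bases. The outcome is related to the multiplicative Jensen formula of Ref. [18].

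Take $\alpha=2\pi p/q$ and restrict all operators to sequences with $\chi_{m+q}=e^{iqx}\chi_m$. The matrix $\mathcal N$ is cyclic tridiagonal in the momentum basis, and $\mathcal J$ is cyclic tridiagonal in the position basis. Hence

$$(-1)^q\det\mathcal N=\operatorname{tr}\hat\Phi_q(x)-2\cos(q\vartheta)\prod_n\lambda D(x+n\alpha),$$

$$(-1)^q\det\mathcal J=\big(\operatorname{tr}\Phi_q(\vartheta)-2\cos qx\big)\prod_m\mathcal J_1(\vartheta+m\alpha).$$

Let $\mathcal F_q(\zeta,\eta)$ be the average of $q^{-1}\ln|\det\mathcal N|$ over the real parts of $x$ and $\vartheta$, at imaginary parts $\zeta$ and $\eta$. With $\operatorname{spr}$ the spectral radius, Jensen's formula in $\vartheta$ gives

$$\mathcal F_q=\Big\langle\max\Big\{\tfrac1q\ln\operatorname{spr}\hat\Phi_q,\ |\eta|+\tfrac1q\sum_n\ln|\lambda D(x+n\alpha)|\Big\}\Big\rangle_x .$$

The functions $\det X$, $\det X^{\mathsf T}$, $\det(1+rV)$ and $\mathcal J_1$ are analytic and nonzero, and they deform to constants as $\lambda\to0$. Their logarithmic averages are therefore independent of $\zeta$ and $\eta$. Equation (A3) and Jensen's formula in $x$ give

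$$\mathcal F_q=C_q+\Big\langle\max\big\{\tfrac1q\ln\operatorname{spr}\Phi_q,\ |\zeta|\big\}\Big\rangle_\vartheta .$$

To find the constant $C_q$, set $\zeta=-y$. There $\mathcal N=P(1+G_0V)$ is invertible, so $\operatorname{spr}\Phi_q\ne e^{qy}$. Continuity from $\lambda=0$ gives $\operatorname{spr}\Phi_q<e^{qy}$. Since $\langle\ln|P|\rangle=y-\ln2$ on this line,

$$C_q=-\ln2+\tau\ln(1+G_0V).$$

Expanding the logarithm produces the closed walks of Eq. (7). Thus $C_q\to\mu(0)-\gamma$ along rational approximants of the frequency.

By (F1), the mean of $q^{-1}\ln\operatorname{spr}\Phi_q$ tends to $L$. Splitting the product into long blocks of fixed length bounds its supremum by $L+o(1)$. It therefore converges to $L$ in $L^1$. The same holds for $\hat\Phi$, and the Riemann sums of $\ln|\lambda D|$ converge to $\mu$ in $L^1$. For $|\zeta|<y$ and $|\eta|<\eta_0$ we obtain

$$\max\{\Lambda(\zeta),\,\mu(\zeta)+|\eta|\}=\mu(0)-\gamma+\max\{L(\eta),\,|\zeta|\}.\tag{B1}$$

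Put $\hat L=\Lambda(0)-\mu(0)\ge0$. At $\zeta=0$, Eq. (B1) reads $L(\eta)=\gamma+\max(\hat L,|\eta|)$. If $L(0)$ and $\hat L$ are both positive, (F2) makes $\mathcal J$ invertible. Then $G$ is analytic near $E$, and $E$ is outside the spectrum. On the spectrum, therefore, $L(0)=\max(\gamma,0)$ and $\hat L=\max(-\gamma,0)$. This proves Theorem 1(a) and has two further consequences at spectral energies.

- If $\gamma<0$, then $L(\eta)=0$ for small $\eta$. Thus $\Phi$ is subcritical.
- If $\gamma>0$, Eq. (B1) at $\eta=0$ gives $\Lambda(\zeta)=\mu(0)$ for small $\zeta$. Since $\mu$ is even, convex and at most $\Lambda$, it is constant there too. By Jensen's formula $D$ has no real zero, and $\hat\Phi/\lambda D$ is subcritical.

For Theorem 1(d), differentiation gives $\lambda\partial_\lambda\gamma=\tau[(1+G_0V)^{-1}]$. With the multiplier $G_0(x-iy)$, the operator $G_0V$ is a strict contraction on $\ell^2$. Hence $\operatorname{Re}(1+G_0V)^{-1}\ge1/2$.

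## Appendix C: The spectral types

### 1. Counting states

The finitely many energies with $A=0$ are not eigenvalues, since there $\mathcal N=P(1+rV)$ has no kernel in $\ell^2$. It suffices to work in a small open interval $I\subset\Omega$, around a spectral point, on which $A\ne0$ and $\gamma\ne0$.

If $\gamma<0$, use $M=\mathcal M/A$ and the cocycle $\Phi$. If $\gamma>0$, shrink $I$ so that $D$ has no real zero, and use $M=P/D+V$ and the cocycle $\hat\Phi/\lambda D$. In both cases $G$ equals $M^{-1}$ up to analytic left and right factors.

In both cases $\partial_EM\le-1/C$. Indeed, Cauchy-Schwarz applied to $G_0=[1/(w-u)]$ and to $A/P=[2u/(w^2-u^2)]$ gives

$$\partial_EG_0\ge G_0^2,\qquad\partial_E(A/P)\ge\frac{|E|}{u}(A/P)^2.$$

In addition, $\partial_Er>0$ implies that $V(1+rV)^{-1}$ is nonincreasing in $E$.

At rational frequency, $M$ is a $q\times q$ Hermitian matrix that decreases strictly with $E$. The poles of $M^{-1}$ are simple, and the rank of each residue is the jump in the number of negative eigenvalues of $M$. By cyclicity, for almost every $x$ this rank bounds the multiplicity of $E$ in the Bloch Hamiltonian of $H_w$.

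By Sylvester's law of inertia, $\mathcal M/A$ and $\mathcal J/A$ have equally many negative eigenvalues. The operator $P/D+V$ is already tridiagonal in momentum space. In both cases the fraction of negative eigenvalues thus converges to the integrated density of states $\nu(E)$ of a Jacobi operator at zero. The function $\nu$ is continuous and nondecreasing, and the rotation angle of the cocycle obeys $|d\rho|=\pi\,d\nu$ [19]. Strong convergence of the periodic Hamiltonians and Fatou's lemma, applied to open subintervals, give

$$dN\le d\nu\quad\text{on }I.\tag{C1}$$

Call $E\in I$ *good* if it lies in the spectrum and $\rho(E)$ satisfies the condition in (F3). By Eq. (C1), the set $\mathcal E$ of good energies has full $N$-measure in $I$. For almost every $\theta$ it therefore carries all spectral measures of $H_w$ in $I$.

At a good energy the cocycle is conjugate to a rotation, so $|\rho(E')-\rho(E)|\le C|E'-E|$. The singular part of a measure is carried by points of infinite derivative. Hence $N$ is absolutely continuous on $I$.

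### 2. The extended side

Let $\gamma<0$, let $E$ be good, and put $z=E+i\epsilon$. Monotonicity gives $\operatorname{Im}M(z)\le-\epsilon/C$, so $\mathcal J(z)$ is invertible. Set $f=\mathcal J(z)^{-1}\delta_l$ and $\chi=Xf$. Since $\mathcal M\chi=(X^{\mathsf T})^{-1}\delta_l$ is bounded in $\ell^1$,

$$\epsilon\|f\|_2^2\le C|\langle\chi,\mathcal M\chi\rangle|\le C\|f\|_\infty .$$

The cocycle at $z$ is conjugate to a rotation plus $O(\epsilon)$, so its products over $1/\epsilon$ steps are bounded. Start at a maximum of $|f|$ and propagate away from $l$. This gives $\epsilon\|f\|_2^2\ge\|f\|_\infty^2/C$.

Thus $\|f\|_\infty\le C$, uniformly in $l$ and $\epsilon$. By Eqs. (5) and (A3), the entries of $G(E+i\epsilon)$ stay bounded. The singular parts of the spectral measures therefore give no weight to $\mathcal E$. This proves Theorem 1(b).

### 3. The localized side

We adapt the completeness argument of Ref. [20]. Let $\gamma>0$ and let $E$ be good. By (F3), for $\vartheta=\pm\rho(E)$ there is a nonzero analytic periodic solution of

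$$P(x)\hat\phi(x)+\lambda D(x)\big[e^{i\vartheta}\hat\phi(x+\alpha)+e^{-i\vartheta}\hat\phi(x-\alpha)\big]=0.\tag{C2}$$

Its Fourier coefficients decay exponentially and solve $\mathcal N\phi=0$. By Eq. (A2), $\mathcal RD^{-1}\phi$ is an exponentially localized eigenvector of $H_w$. The eigenvalue is simple, since $\mathcal J$ is tridiagonal.

We thus have a normalized eigenvector $\Psi_\vartheta$ for each $\vartheta$ in the set $\Theta=\pm\rho(\mathcal E)$. By Eq. (C1),

$$\frac{|\Theta|}{2\pi}=\int_{\mathcal E}d\nu\ \ge\ N(I).$$

Now fix $\vartheta$. Each $m$ with $\vartheta+m\alpha\in\Theta$ supplies an eigenvector at phase $\vartheta$, namely $\Psi_{\vartheta+m\alpha}$ translated by $m$ cells. If $2\vartheta\notin\alpha\mathbb Z+2\pi\mathbb Z$, these vectors have distinct energies and are orthonormal.

Their total weight in one cell, averaged over $\vartheta$, is $\int_\Theta\|\Psi_\vartheta\|^2d\vartheta/2\pi\ge N(I)$. The whole spectral projection of $I$ has weight $N(I)$. The difference of the two projections therefore has zero average trace in every cell, and it vanishes for almost every $\vartheta$. This proves Theorem 1(c).

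## Appendix D: Explicit consequences

*Range of Eq. (6).* For $u=5$ and $|c|\le1$ we have $\bar T=1$, $|A|\le5\kappa/4$ and $\cosh y\ge T_\kappa(17/8)$. This gives the ranges stated after Eq. (6).

*Equation (9).* Replace $r$ by $r_0=\langle r\rangle$. Then $G_0-r_0$ contains only negative powers of $S$, so each walk contributes $r_0^{2n}$. Equation (7) sums to

$$\gamma^{(0)}=\operatorname{arccosh}\Big|T+\frac A{r_0}\Big|-\operatorname{arccosh}\frac1{2\lambda r_0},$$

which has the form known for the generalized Aubry-André model [3,5]. It vanishes at $2\lambda|A+Tr_0|=1$.

At fixed $c$, $|A|$ is of order $u$, and the relevant $\lambda$ is of order $1/u$. Move the contour in $\gamma_n$ to a large height independent of $u$, on which $2\lambda|G_0|\le1/2$. On that contour and on the real axis, Eq. (A1) gives $r-r_0=O(u^{-2\kappa-1})$. The replacement thus changes the series by $O(\lambda u^{-2\kappa-1})$ and $\langle\ln|D|\rangle$ by $O(u^{-2\kappa-1}/|A|)$. Theorem 1(d) then gives Eq. (9).

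*Equation (10).* Here $A\approx-1.2433$, $T\approx-0.1096$ and $\cosh y\approx116.9$. The extreme values of $w$ give $0.0928<r<0.1092$, and Eq. (A1) gives $0<r_1<0.00086$. Write $D=A(1+\delta)$. Then

$$|\delta|<0.1,\qquad0.0081<\langle\delta\rangle=\frac{Tr_0-r_1}{A}<0.0104,\qquad\langle\delta^2\rangle<0.004 .$$

For $\lambda\le0.41$ we have $s<0.173$, so $\sum|\gamma_n|<0.0076$. Using $\delta-0.54\delta^2\le\ln(1+\delta)\le\delta$, we find $-0.002<\gamma-\ln(2\lambda|A|)<0.018$. This implies Eq. (10).

*Coexistence for $\kappa\ge2$.* At a zero of $A$, a standing doublon wave has nodes on all modulated sites, so this energy is in the spectrum. There $\langle\ln|2\lambda D|\rangle\le\ln(\lambda/u)<-\ln2$, and Eq. (8) gives $\gamma<0$.

Since $V$ averages to zero on wide wave packets, the bottom of the spectrum has $c\ge1$. There $D\ge A\ge\kappa u/4$, and convexity of $T_\kappa$ gives $s\le2\lambda(1+2/\kappa)/u$. Hence $\gamma>\ln(\kappa u\lambda/4)$, which is positive in the stated ranges.

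*The case $\kappa=1$.* Now $D=(w+u)/8$. At $\lambda=2/u$, $c$ is bounded on the doublon spectrum and $s=O(u^{-2})$. Equations (7) and (8) give

$$\gamma=2c/u^2+O(u^{-4}).$$

An energy is in the spectrum exactly when $w-u+V$ is not invertible. Wide wave packets show that the lowest spectral value of this operator is at most zero at $c=1$, and that the highest is at least zero at $c=-1$. Both increase continuously with $c$. The spectrum thus contains a point with $c\ge1$ and a point with $c\le-1$. For large $u$, $\gamma$ has opposite signs at these points.

*Windows.* We use a Wronskian argument familiar from Aubry duality [21]. An exponentially localized eigenstate gives a nonzero analytic solution of Eq. (C2). Since $P$ and $D$ are even,

$$W(x)=e^{i\vartheta}\hat\phi(x+\alpha)\hat\phi(-x)-e^{-i\vartheta}\hat\phi(x)\hat\phi(-x-\alpha)$$

is invariant under $x\to x+\alpha$, and hence constant. If $D(x_0)=0$ and $A\ne0$, then $P(x_0)\neq0$. So $\hat\phi(\pm x_0)=0$, and $W=0$. The ratio $\hat\phi(x)/\hat\phi(-x)$ is then an eigenfunction of the rotation, with eigenvalue $e^{-2i\vartheta}$. This forces $2\vartheta\in\alpha\mathbb Z+2\pi\mathbb Z$.

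For $\kappa=2$, put $w_1=w(x/2)$ and $w_2=w(x/2+\pi)$. Then $64D=(w_1+w_2-2u)(w_1+u)(w_2+u)$. The sum $w_1+w_2$ ranges from $|E|+\sqrt{E^2-16}$ to $2\sqrt{E^2-8}$, which gives Eq. (11).

## Appendix E: The emitter dynamics

By Appendix C, $N$ is absolutely continuous on $\Omega\cap\{\gamma\ne0\}$. We may therefore discard Lebesgue-null sets of energies, and assume that $E$ is good with $A\ne0$ and $|c|\ne1$. Fubini's theorem lets us exchange the quantifiers on $E$ and $\theta$.

### 1. Boundary values

Let $\Pi_1$ be the spectral projection of $H_w$ below some $E_1\in(E,-4)$. For $n=|j-j'|$ we have $T_n(H_w/4)|j,j'\rangle=T_n(H_0/4)|j,j'\rangle$, because the photons need $n$ hops to meet. This vector has norm at most one, so

$$\|\Pi_1|j,j'\rangle\|\le1/T_n(|E_1|/4).$$

Thus $\Pi_1a^\dagger$ is Hilbert-Schmidt. A self-adjoint resolvent sandwiched between Hilbert-Schmidt operators has boundary values in Hilbert-Schmidt norm at almost every energy [22]. The rest of $Z$ is analytic near $E$.

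Hence, for almost every $E$, $Z(E+i0)$ exists in norm and is approximately continuous at $E$, by Lusin's theorem. The implicit function theorem applied to Eq. (12) gives the tuning $\omega_e=E/2+O(g^2)$.

### 2. The decay rate is positive

Let $\gamma<0$. By (F3) and Eq. (A3), the equation $\mathcal N^{\mathsf T}\chi=0$ has a nonzero Bloch solution

$$\chi_m=\sum_n\hat\chi_ne^{in\vartheta}e^{ix_nm},\qquad x_n=\rho+n\alpha,$$

with exponentially decaying $\hat\chi_n$. These coefficients obey

$$P(x_n)\hat\chi_n+\lambda D(x_{n-1})\hat\chi_{n-1}+\lambda D(x_{n+1})\hat\chi_{n+1}=0.$$

Infinitely many of them are nonzero. Otherwise $D$ would vanish at $x_{n_1}$ and $x_{n_2}$, where $n_1$ and $n_2$ are the ends of their support. Monotonicity of $D$ in $\cos x$ would give $x_{n_1}=\pm x_{n_2}$ modulo $2\pi$. The minus sign is excluded because $E$ is good. The plus sign gives $n_1=n_2$ and then $P(x_{n_1})=D(x_{n_1})=0$, contradicting $A\ne0$.

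By Eq. (A2), $\Psi=\mathcal R\chi$ is a bounded solution of $H_w\Psi=E\Psi$ that decays exponentially in $|j-j'|$. We show that it overlaps $v$.

Let $\psi=(H_1-E/2)^{-1}|n_0\rangle$, so that $\psi_j\propto e^{-h|j-n_0|/2}$. Then $\sqrt2\,v=(H_0-E)\,\psi\otimes\psi$. The vector $(H_0-E)\Psi$ is supported on doubly occupied sites, where it equals $w$ applied to the amplitudes $\Psi(j,j)$. The Fourier transform of $e^{-h|j|}$ is proportional to $w^{-2}$. Therefore

$$\langle v,\Psi\rangle\propto\sum_n\hat\chi_n\beta(x_n)e^{in\vartheta},\qquad\beta=P\Big[\frac{e^{iKn_0}}{w(w-u)}\Big].$$

The function $\beta$ is analytic for $|\operatorname{Im}x|<\kappa h$. Choose $K_0$ with $\cos K_0=c$. Then $\kappa K_0$ lies in this strip, and $\beta(\kappa K_0)=Ae^{iK_0n_0}/u\neq0$. So $\beta$ has finitely many real zeros. The overlap is thus a nonzero analytic function of $\vartheta$, and it is nonzero for almost every $\vartheta$.

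Put $\Psi_\epsilon=e^{-\epsilon|j+j'|}\Psi$ and $z=E+i\epsilon$. Then $\|(H_w-\bar z)\Psi_\epsilon\|^2\le C\epsilon$, so

$$|\langle\Psi_\epsilon,v\rangle|^2\le C\epsilon\|(H_w-z)^{-1}v\|^2=C\operatorname{Im}\langle v,(H_w-z)^{-1}v\rangle .$$

Letting $\epsilon\to0$ gives $\operatorname{Im}F>0$.

### 3. Exponential decay

Put $E'=E+g^4\xi$. By approximate continuity, $Z(E'+i0)\to Z(E+i0)$ in measure on bounded intervals of $\xi$ as $g\to0$. Expanding Eq. (12) and using the tuning condition gives

$$g^{-4}\,\mathcal G(E'+i0)^{-1}\longrightarrow-\xi-4i\operatorname{Im}F$$

in measure. In the variable $\xi$, the absolutely continuous density of the spectral measure of $|ee\rangle$ thus converges in measure to a Lorentzian of half-width $4\operatorname{Im}F$.

This Lorentzian has total mass one. By Scheffé's lemma, the whole spectral measure converges to it in total variation. The Fourier transforms then converge uniformly in time, which proves Eq. (13). The limit is the usual one of weak-coupling theory [23], but here no continuity of the bath spectral density is assumed.

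### 4. Freezing

Let $\gamma>0$. We verify a condition of the Simon-Wolff type [24].

Since $L(0)=\gamma$, Oseledets' theorem gives, for almost every $\vartheta$, independent solutions of $\mathcal Jf=0$ with $|f^\pm_m|\le C_\epsilon e^{\mp\gamma m+\epsilon|m|}$ for every $\epsilon>0$. It also shows that no solution is square summable. So $E$ is not an eigenvalue. By variation of constants and Eq. (A3), the equation $\mathcal N^{\mathsf T}\chi=\sigma'$ has an $\ell^2$ solution for every exponentially decaying $\sigma'$.

Let $\Xi\in\operatorname{Ran}a^\dagger$. The amplitudes $d$ of $(H_0-E)^{-1}\Xi$ on doubly occupied sites decay exponentially. The equation $(H_{\rm BH}-E)\Psi_1=\Xi+\iota\sigma$ reduces on those sites to

$$(w-u)\phi=wd+\iota\sigma .$$

If $|c|>1$, take $\sigma=0$. If $|c|<1$, choose $\sigma$ on two adjacent cells so that the right side vanishes at $K=\pm K_0$. This is possible because $A\ne0$ implies $e^{2i\kappa K_0}\ne1$. In either case $\phi$ decays exponentially, and $\Psi_1$ is square summable.

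Now solve $\mathcal N^{\mathsf T}\chi=\sigma+V\iota^*\Psi_1$. Equation (A2) gives $(H_w-E)(\Psi_1-\mathcal R\chi)=\Xi$. By the closed graph theorem, $(H_w-E)^{-1}a^\dagger$ is bounded.

It follows that $Z(E)$ is self-adjoint and that $\|Z(E+i\epsilon)-Z(E)\|\le C\epsilon$. With the tuning condition, Eq. (12) becomes

$$\mathcal G(E+i\epsilon)^{-1}=-i\epsilon\,[1+O(g^2)],$$

uniformly for small $\epsilon$. The spectral measure of $|ee\rangle$ therefore has an atom at $E$ of weight $p_0=1-O(g^2)$. Hence $P_e(t)\ge(2p_0-1)^2$ for all $t$, which proves Eq. (14).
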